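\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\VWI}{\mathsf{VWI}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}

\title{The alphabet hierarchy of the Ordered Variable Word theorem is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $d\geq 1$, the Ordered Variable Word theorem of Carlson and Simpson for $d$ letters and arbitrarily many colors does not imply, over $\RCA$, the same theorem for $d+1$ letters and two colors. This settles the ordered case of a question of Liu. The separation is witnessed by an $\omega$-model which also satisfies the cohesiveness principle, and in which even the infinite Hales--Jewett theorem fails for $d+1$ letters. The core of the proof is a finite combinatorial theorem: monochromatic subspaces over $d$ letters can be chosen so that no fixed number of them locates a high-dimensional monochromatic subspace over $d+1$ letters.
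\end{abstract}

\maketitle

\section{Introduction}

Let $\OVW(d)$ denote the Ordered Variable Word theorem of Carlson and Simpson \cite{CS} for an alphabet of $d$ letters. We show that over $\RCA$ these statements form a strictly increasing chain
\[
\OVW(1)<\OVW(2)<\OVW(3)<\cdots,
\]
and that every step is witnessed by an $\omega$-model (Theorem \ref{main}). The first step is due to Miller and Solomon \cite{MS}. The other steps were asked about by Liu \cite[Question 2.8]{Liu}. We know of no earlier separation between two alphabets with at least two letters, even for computable reducibility.

There are several reasons why one might have expected the chain to collapse.
\begin{enumerate}
\item The finite counterpart, the Hales--Jewett theorem, is proved by deducing the case of $d+1$ letters from smaller alphabets. Shelah's proof \cite{Shelah} uses the two-letter case to make two letters interchangeable, and so removes one letter.
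\item The other parameter of the theorem is irrelevant: for a fixed alphabet, two colors are as strong as any fixed number of colors.
\item The known upper bounds do not depend on the alphabet. Every computable instance has a low$_2$ solution \cite{LP}, and all the statements $\OVW(d)$ have the same $\Pi^1_1$ consequences \cite{Patey26}.
\end{enumerate}
Our theorem shows that (1) has no infinite analogue that uses only computable operations and finitely many applications of $\OVW(d)$.

The proof has two parts. The first is a notion of forcing for $\OVW(d)$, built from an idempotent ultrafilter, in which the search for an extension ranges over finite families of words that we call schemes. The second is a finite theorem about schemes (Theorem \ref{comb}). Suppose that to every $r$-tuple of members of a scheme we assign a subspace over $d+1$ letters, of dimension large compared with $r$. Then, after thinning the schemes, a single $2$-coloring makes all these subspaces non-monochromatic. The extra letter is used in one step only: a variable that has to avoid $d$ values can still be given a value.

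\medskip\noindent\textbf{Connections with earlier methods.}
Separating two principles by preserving a property tailored to the stronger one is the method of Lerman, Solomon and Towsner \cite{LST} and Patey \cite{Patey17}. Minimal idempotents were applied to variable words by Furstenberg and Katznelson \cite{FK} and by Bergelson, Blass and Hindman \cite{BBH}. Dorais \cite{Dorais} used $F_\sigma$ ideals to keep a Mathias-like forcing effective. From Liu and Patey \cite{LP} we take the idea of building a word that is monochromatic only at infinitely many levels, and our schemes modify their Graham--Rothschild tree. Section \ref{canon} belongs to the canonical Ramsey theory of Pr\"omel and Voigt \cite{PV}; we prove directly what we need.

\medskip\noindent\textbf{Organization.}
Section \ref{problem} recalls the variable word problems and states the main theorem. Section \ref{schemes} introduces schemes. Section \ref{separation} states the combinatorial theorem and derives the main theorem from it. Section \ref{combsec} proves the combinatorial theorem and ends with some questions.

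\medskip\noindent\textbf{Notation.}
We identify $n$ with $\{0,\dots,n-1\}$. For a word $\sigma$, we write $\sigma\uhr t$ for its initial segment of length $t$, and $\sigma\uhr[s,t)$ for its restriction to the positions $s,\dots,t-1$. A \emph{profile} is a computable infinite sequence $\vec n=(n_0,n_1,\dots)$ of positive integers. Profiles are compared, and their maxima are taken, coordinatewise. For background on reverse mathematics and on forcing in computability theory, see \cite{DM}.

\section{Variable word problems}\label{problem}

\begin{definition}
Let $n\leq\omega$. An \emph{$n$-variable word over $d$} is a sequence $v$ of symbols from $d\cup\{x_i:i<n\}$ in which every $x_i$ occurs, and $x_i$ first occurs before $x_{i+1}$ does. When $n$ is finite, we only consider words of finite length.
\begin{itemize}
\item The word $v$ is \emph{ordered} if all occurrences of $x_i$ precede all occurrences of $x_{i+1}$.
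\item For $\vec a\in d^m$ with $m\leq n$ finite, $v(\vec a)$ is obtained by substituting $\vec a(i)$ for $x_i$ and, if $m<n$, cutting before the first occurrence of $x_m$.
\item If $n$ is finite, the \emph{points} of $v$ are the words $v(\vec a)$ with $\vec a\in d^n$. We call $v$ \emph{monochromatic} for a coloring if all its points have the same color.
\end{itemize}
\end{definition}

\begin{definition}
$\OVW(d,k)$ states that for every $c:d^{<\omega}\to k$ there is an ordered $\omega$-variable word $v$ over $d$ such that $c$ is constant on $\{v(\vec a):\vec a\in d^{<\omega}\}$. We write $\OVW(d)$ for $\forall k\,\OVW(d,k)$.

If ``ordered'' is weakened to ``each variable occurs finitely often'', we get $\VW(d,k)$. If it is dropped, we get $\VWI(d,k)$.
\end{definition}

Over $\RCA$, merging colors shows that $\OVW(d,2)$ implies $\OVW(d,k)$ for each fixed $k$; see \cite[Section 2]{Liu}. Also, $\OVW(d+1,k)$ implies $\OVW(d,k)$: read the letter $d$ as $0$, both in the coloring and in the solution.

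Miller and Solomon \cite{MS} showed that $\mathsf{WKL}_0$ does not prove $\OVW(2,2)$. Liu, Monin and Patey \cite{LMP} found arithmetical solutions for two letters, and Angl\`es d'Auriac, Liu, Mignoty and Patey \cite{ALMP} proved the theorem for all alphabets in $\mathsf{ACA}_0$. Le Hou\'erou and Patey \cite{LHP} showed that it does not imply $\mathsf{ACA}_0$. Liu and Patey \cite{LP} then proved that it does not imply $\mathsf{RT}^2_2$, and that any PA degree over $\emptyset'$ computes the jump of some solution to each computable instance. Patey \cite{Patey26} proved that it is $\Pi^1_1$-conservative over $\RCA+\mathsf B\Sigma^0_2$. These last results hold for all alphabets at once, so they do not decide the following question.

\begin{question}[Liu {\cite[Question 2.8]{Liu}}, ordered case]
Does $\OVW(d,2)$ imply $\OVW(d+1,2)$ over $\RCA$?
\end{question}

The answer is negative for every $d$. Recall that the cohesiveness principle $\COH$ asserts that for every sequence of sets there is an infinite set which is almost contained in, or almost disjoint from, each of them.

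\begin{theorem}\label{main}
Let $d\geq1$. There are a computable coloring $c:(d+1)^{<\omega}\to2$ and an $\omega$-model $\mathcal M$ of $\RCA+\COH+\OVW(d)$ with the following property. If $v\in\mathcal M$ is an ordered $\omega$-variable word over $d+1$, then only finitely many initial segments of $v$ are monochromatic for $c$. In particular, $\OVW(d+1,2)$ fails in $\mathcal M$.
\end{theorem}

\begin{corollary}
Let $d,d'\geq1$ and $k,k'\geq2$. Then $\RCA$ proves $\OVW(d,k)\to\OVW(d',k')$ if and only if $d'\leq d$.
\end{corollary}

The infinite Hales--Jewett theorem \cite{Carlson,FK} provides $1$-variable words $w_0,w_1,\dots$ such that all the words $w_0(a_0)\cdots w_n(a_n)$ have the same color. For $d$ letters it follows from $\OVW(d)$. For $d+1$ letters it fails in $\mathcal M$, since concatenating the $w_n$ gives an ordered word with infinitely many monochromatic initial segments. So this theorem also forms a strict hierarchy.

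\section{Schemes of variable words}\label{schemes}

From now on $d\geq1$ is fixed, and words are over $d$ unless stated otherwise.

A \emph{line} of the cube $d^n$ is a word in $(d\cup\{\star\})^n$ that contains $\star$. We identify lines with $1$-variable words. If $V$ is an $m$-variable word and $u$ is any word of length $m$, then $V[u]$ is obtained by substituting the $i$th symbol of $u$ for $x_i$. The \emph{lines of $V$} are the words $V[u]$ where $u$ is a line of $d^m$. We regard $V$ as a subcube, identified with $d^m$, and we call passing to a subcube \emph{shrinking}.

\begin{theorem}[Graham--Rothschild \cite{GR}]\label{GR}
For all $0\leq m\leq m'$ and all $k$ there is an $N$ with the following property. For every $k$-coloring of the $m$-variable words of length $N$ there is an $m'$-variable word $V$ of length $N$ such that all the words $V[U]$, with $U$ an $m$-variable word of length $m'$, have the same color.
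\end{theorem}

Such an $N$ can be found by exhaustive search, so all the bounds derived from this theorem are computable.

\begin{definition}[scheme]
Let $\vec n$ be a profile. We define finite sets $Z_j=Z_j(\vec n)$. The set $Z_0$ is a singleton. The set $Z_{j+1}$ consists of the functions $z$ on $Z_j$ that assign a line of $d^{n_j}$ to exactly one $y\in Z_j$, and a point of $d^{n_j}$ to every other element. The exceptional $y$ is the \emph{parent} of $z$.

The resulting tree is the \emph{$\vec n$-scheme}. We write $z\uhr j$ for the ancestor of $z$ in $Z_j$.

A \emph{thinning} of type $\vec m$ and depth $D$ is a family $\mathbf V$ that chooses, for each $j<D$ and $y\in Z_j$, an $m_j$-variable word $V_y$ of length $n_j$. A node $z\in Z_D$ \emph{survives} $\mathbf V$ if, for all such $j$ and $y$, the value of $z\uhr(j+1)$ at $y$ is a point or a line of $V_y$.
\end{definition}

Thus every node owns a cube. To pass from $y$ to a child, one picks a line in the cube of $y$ and a point in every other cube of that level. The location of the line therefore reveals all earlier choices. This is what will block Shelah's reduction of the alphabet, which works when each level has a single cube.

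Let $\cS$ be the set of finite ordered variable words with at least one variable. It is a semigroup under concatenation, where the variables of the second factor are renamed to follow those of the first.

\begin{definition}[largeness]
A \emph{realization} $T$ of the $\vec n$-scheme, of depth $D\geq1$, consists of finite words $T_0,\dots,T_{D-1}$. Here $T_j$ is a word over $d\cup(Z_j\times n_j)$ in which every element of $Z_j\times n_j$ occurs.

For $z\in Z_{j+1}$, let $T_j[z]$ be the $1$-variable word obtained by replacing each $(y,i)$ with the $i$th symbol of $z(y)$. For $z\in Z_D$, put
\[
T(z)=T_0[z\uhr1]\,T_1[z\uhr2]\cdots T_{D-1}[z\uhr D]\in\cS.
\]
A subset of $\cS$ is \emph{$\vec n$-large} if it contains the range of a realization of the $\vec n$-scheme, of some depth. It is \emph{large} if it is $\vec n$-large for every profile $\vec n$.
\end{definition}

\begin{proposition}\label{basic}
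Let $T$ be a realization of the $\vec n$-scheme of depth $D$, with range $\mathcal F$.
\begin{enumerate}
\item If $\mathbf V$ is a thinning of type $\vec m$ and depth $D$, then $\{T(z):z\text{ survives }\mathbf V\}$ is $\vec m$-large. In particular, $\vec n$-large sets are $\vec m$-large when $\vec m\leq\vec n$.
\item If $\mathcal V$ is large, then $\mathcal F\mathcal V=\{uv:u\in\mathcal F,\ v\in\mathcal V\}$ is $\vec n$-large.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define injections $e_j:Z_j(\vec m)\to Z_j(\vec n)$ by recursion. The function $e_{j+1}(z)$ takes the value $V_{e_j(y)}[z(y)]$ at $e_j(y)$, and the value $V_{y'}[0\cdots0]$ at each $y'$ outside the range of $e_j$. These maps commute with taking parents, and the values of $e_D$ survive $\mathbf V$.

Each symbol of $e_{j+1}(z)$ is either a constant independent of $z$ or a copy of a fixed symbol of $z$, and every symbol of $z$ is copied. So $z\mapsto T(e_D(z))$ is a realization of the $\vec m$-scheme.

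(2) Let $\vec n'=(|Z_D(\vec n)|\,n_D,\ n_{D+1},\ n_{D+2},\dots)$. Take a realization $T'$ of the $\vec n'$-scheme, of depth $D'$, with range in $\mathcal V$.

Concatenating the values of $z\in Z_{D+1}(\vec n)$ gives a line of $d^{n'_0}$. This defines an injection $e_1:Z_{D+1}(\vec n)\to Z_1(\vec n')$. For $j\geq1$, define $e_{j+1}:Z_{D+j+1}(\vec n)\to Z_{j+1}(\vec n')$ by letting $e_{j+1}(z)$ take the value $z(y)$ at $e_j(y)$, and $0\cdots0$ elsewhere. As in (1), the map $z\mapsto T(z\uhr D)\,T'(e_{D'}(z))$ is a realization of the $\vec n$-scheme, of depth $D+D'$. Its range lies in $\mathcal F\mathcal V$.
\end{proof}

\begin{proposition}\label{ramsey}
For every profile $\vec m$ and every $k$, there is a profile $\vec n$ such that the following hold at every depth $D$.
\begin{enumerate}
\item Every $k$-coloring of $Z_D(\vec n)$ is constant on the survivors of some thinning of type $\vec m$.
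\item For every realization $T$ of the $\vec n$-scheme and every $g:d^{<\omega}\to k$, some $T(z)$ is monochromatic for $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the product form of Theorem \ref{GR}. Given $J$, $m$ and $k'$, there is an $N$ with this property: for every $k'$-coloring of the $J$-tuples of points or lines of $d^N$, the $J$ cubes can be shrunk to dimension $m$ so that the color of a tuple depends only on which of its entries are lines.

To see this, first shrink the cubes to rapidly increasing dimensions. Then treat them from last to first, applying Theorem \ref{GR} to points and to lines. An entry is colored by the table of the colors it produces, over all choices of the earlier entries and all point/line patterns of the later ones.

Let $n_j$ be this $N$ for $J=|Z_j|$, $m=m_j$ and $k'=k^{P_j}$, where $P_j=\prod_{i<j}d^{n_i|Z_i|}$. This is a recursion, since $Z_j$ depends only on $n_0,\dots,n_{j-1}$.

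For (1), go from $j=D-1$ down to $0$. Choose the words $V_y$, $y\in Z_j$, so that the color of a node of $Z_{j+1}$ with values in these words depends only on its parent. This defines a coloring of $Z_j$, with which we continue.

For (2), substitution into $T$ turns $g$ into a coloring of the sequences $(\pi_0,\dots,\pi_{D-1})$ of functions $\pi_j:Z_j\to d^{n_j}$. Going down from $j=D-1$, choose the $V_y$ so that, for each of the $P_j$ values of $(\pi_0,\dots,\pi_{j-1})$, the color does not depend on $\pi_j$. Then $T(z)$ is monochromatic for every surviving $z$.
\end{proof}

\begin{corollary}\label{ideal}
The subsets of $\cS$ that are not large form a proper ideal. For every finite coloring $g$ of $d^{<\omega}$, the set of words that are not monochromatic for $g$ belongs to this ideal.
\end{corollary}

\begin{proof}
Clearly $\cS$ is large and $\emptyset$ is not. Suppose that $\mathcal U_i$ is not $\vec m^i$-large for $i<2$. Apply Proposition \ref{ramsey}(1) to $\max(\vec m^0,\vec m^1)$ and $k=2$. By Proposition \ref{basic}(1), $\mathcal U_0\cup\mathcal U_1$ is not $\vec n$-large for the resulting $\vec n$. The second assertion follows from Proposition \ref{ramsey}(2).
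\end{proof}

\section{The separation}\label{separation}

In this section we derive Theorem \ref{main} from the following finite statement, which is proved in Section \ref{combsec}.

\begin{theorem}\label{comb}
For every $r\geq0$, every nonempty finite set $I$ and every profile $\vec m$, there are an $\ell\geq1$ and a profile $\vec n$ with the following property.

Let $D,M\geq1$, and let $K$ be any map from $I\times Z_D(\vec n)^r$ to the $\ell$-variable words over $d+1$ of length $M$. Then there are a coloring $h:(d+1)^M\to2$ and thinnings $\mathbf V^1,\dots,\mathbf V^r$ of type $\vec m$ and depth $D$ such that $K(\iota,z^1,\dots,z^r)$ is not monochromatic for $h$ whenever $\iota\in I$ and each $z^i$ survives $\mathbf V^i$.
\end{theorem}

It is essential that $\ell$ and $\vec n$ do not depend on $D$. With $d$ in place of $d+1$ the statement is false: take $r=1$, let $K$ be a realization of depth $\ell$, and use Propositions \ref{basic}(1) and \ref{ramsey}(2).

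\subsection{The instance}

\begin{definition}
A \emph{request} of rank $r$, index set $I$ and \emph{shape} $(\vec n,\ell,s,t)$ is a map $K$ as in Theorem \ref{comb}, with $M=t-s$ and any depth $D$. It is given together with $s$, $t$ and $n_0,\dots,n_{D-1}$, so it is a finite object.

A set of requests with a common rank and index set is \emph{rich} if, for every profile $\vec n$, every $\ell\geq1$ and every $s$, it contains a request of shape $(\vec n,\ell,s,t)$ for all but finitely many $t$.

A \emph{block} is a triple $(s,t,h)$ with $s<t$ and $h:(d+1)^{t-s}\to2$. It \emph{$\vec m$-defeats} a request $K$ with the same $s$ and $t$ if the conclusion of Theorem \ref{comb} holds for $K$ and $h$, with some thinnings of type $\vec m$.
\end{definition}

If a block $\vec m$-defeats a request and $\vec m'\leq\vec m$, then it also $\vec m'$-defeats it, since thinnings can be shrunk.

Consider sequences of blocks of the form $(0,s_1,h_0),(s_1,s_2,h_1),\dots$. Fix an infinite such sequence $G$ that is $\Delta^0_2$ and $1$-generic. In particular, $G$ has an initial segment in every dense c.e.\ set of finite sequences of this form.

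\begin{definition}
A set $X$ is \emph{safe} if for every rich $X$-c.e.\ set $R$ of requests and every profile $\vec m$, some block of $G$ $\vec m$-defeats some request in $R$.
\end{definition}

\begin{lemma}\label{empty}
The empty set is safe.
\end{lemma}

\begin{proof}
Let $R$ be c.e.\ and rich, and let $\vec m$ be a profile. The finite sequences that contain a block $\vec m$-defeating a member of $R$ form a c.e.\ set. We check that it is dense.

Take $\ell$ and $\vec n$ from Theorem \ref{comb}. Given a finite sequence ending at position $s$, richness provides a request in $R$ of shape $(\vec n,\ell,s,t)$ for some $t$. The theorem provides a block $(s,t,h)$ that $\vec m$-defeats it, and we append this block.
\end{proof}

By the limit lemma there are uniformly computable finite sequences of blocks $G_t$ such that each initial segment of $G$ is an initial segment of $G_t$ for almost all $t$. By truncating, we may assume that the blocks of $G_t$ end at or before position $t$. Define the computable coloring
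\[
c(\sigma)=\sum_{(s,s',h)\in G_{|\sigma|}}h(\sigma\uhr[s,s'))\bmod 2,\qquad\sigma\in(d+1)^{<\omega}.
\]

\begin{lemma}\label{nosol}
Let $X$ be safe and let $v\leq_TX$ be an ordered $\omega$-variable word over $d+1$. Then only finitely many initial segments of $v$ are monochromatic for $c$.
\end{lemma}

\begin{proof}
We define a set $R$ of requests of rank $0$ with a singleton index set. Such a request is just one variable word. Given $\ell$ and $s$, select the first $\ell$ variables of $v$ that do not occur before position $s$. For every $t$ beyond their last occurrences, put into $R$ the word obtained from $v\uhr[s,t)$ by substituting $0$ for all other variables and renaming the selected ones.

Since $v$ is ordered, these last occurrences can be computed from $v$. So $R$ is $X$-c.e., and it is rich.

By safety, some block $(s,s',h)$ of $G$ defeats a member of $R$. Hence there are two substitutions of letters for the variables of $v$ which give words that agree outside $[s,s')$, and whose restrictions to $[s,s')$ have different $h$-colors. For almost all $t$ this block belongs to $G_t$. For such $t$, the two substitutions give points of $v\uhr t$ with different $c$-colors.
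\end{proof}

\subsection{A notion of forcing}

For $\mathcal U\subseteq\cS$ and $u\in\cS$, let $u^{-1}\mathcal U=\{v\in\cS:uv\in\mathcal U\}$. The ultrafilters on $\cS$ form a compact right topological semigroup, where
\[
\mathcal U\in\bq\br\iff\{u:u^{-1}\mathcal U\in\br\}\in\bq.
\]
Let $\Gamma$ be the closed set of ultrafilters all of whose members are large. By Corollary \ref{ideal}, every large set belongs to some member of $\Gamma$, so $\Gamma\neq\emptyset$.

Moreover, $\Gamma$ is a subsemigroup. Let $\bq,\br\in\Gamma$, let $\mathcal U\in\bq\br$, and let $\vec n$ be a profile. The set $\{u:u^{-1}\mathcal U\in\br\}$ contains the range $\mathcal F$ of a realization of the $\vec n$-scheme. Since $\mathcal F$ is finite, $\mathcal V=\bigcap_{u\in\mathcal F}u^{-1}\mathcal U$ belongs to $\br$ and so is large. By Proposition \ref{basic}(2), $\mathcal U\supseteq\mathcal F\mathcal V$ is $\vec n$-large.

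Every compact right topological semigroup $\Gamma$ contains an idempotent $\bp$ such that $\bp\Gamma$ is a minimal right ideal \cite[Chapter 2]{HS}. Fix such a $\bp$. For $\bq\in\Gamma$, minimality gives $\bp\bq\Gamma=\bp\Gamma$. Therefore
\begin{equation}\label{return}
\text{for every $\bq\in\Gamma$ there is an $\br\in\Gamma$ with $\bp\bq\br=\bp$.}
\end{equation}
For $S\in\bp$ put $S^*=\{u\in S:u^{-1}S\in\bp\}$. Since $\bp$ is idempotent, $S^*\in\bp$.

\begin{definition}
A \emph{condition} is a pair $(w,S)$, where the \emph{stem} $w$ is empty or in $\cS$, and $S\in\bp$. A condition $(w',S')$ \emph{extends} $(w,S)$ if either $w'=w$ and $S'\subseteq S$, or $w'=wu$ with $u\in S$ and $uS'\subseteq S$.
\end{definition}

This relation is transitive, and $(wu,u^{-1}S)$ extends $(w,S)$ whenever $u\in S^*$. So the stems in a sufficiently generic filter converge to an ordered $\omega$-variable word $W$.

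We use the usual forcing relation for arithmetical properties of $W$ with set parameters. Such a property holds of a sufficiently generic $W$ exactly when some condition in the filter forces it.

\begin{lemma}\label{prikry}
Let $\mathcal D$ be dense below $(w,S)$. Then the set of $u$ such that $(w,S)$ has an extension in $\mathcal D$ with stem $wu$ belongs to $\bp$.
\end{lemma}

\begin{proof}
Otherwise its complement $S_1$ belongs to $\bp$. Extend $(w,S\cap S_1)$ first to a condition with a longer stem, and then to a member of $\mathcal D$. The resulting stem is $wu$ with $u\in S_1$, a contradiction.
\end{proof}

The next lemma says that a finite amount of information about a condition is enough to search for its extensions.

\begin{lemma}\label{cover}
For every $S\in\bp$ there are a nonempty finite set $F\subseteq S^*$ and a profile $\vec m$ with the following property. Every $\vec m$-large set contains a word $u$ such that $\tau uu'\in S^*$ for some $\tau\in F$ and $u'\in\cS$.
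\end{lemma}

\begin{proof}
For $\tau\in S^*$, let $C_\tau$ be the set of $u$ such that $\tau uu'\in S^*$ for some $u'\in\cS$. Given $\bq\in\Gamma$, take $\br$ as in \eqref{return}. Since $S^*\in\bp(\bq\br)$ and $S^*\in\bp$, there is a $\tau\in S^*$ with $\tau^{-1}S^*\in\bq\br$. Then $C_\tau\in\bq$.

By compactness of $\Gamma$, there is a finite $F\subseteq S^*$ such that $\bigcup_{\tau\in F}C_\tau$ belongs to every member of $\Gamma$. The complement of this union is not large, so it fails to be $\vec m$-large for some profile $\vec m$.
\end{proof}

\begin{lemma}\label{solution}
For every $f:d^{<\omega}\to k$ there is a condition such that, for every sufficiently generic filter containing it, $f\oplus W$ computes an $\OVW(d,k)$-solution to $f$.
\end{lemma}

\begin{proof}
Recall that $u(\emptyset)$ is the part of $u\in\cS$ before its first variable. Let $g(\sigma)$ be the color $j$ such that $\{u:f(\sigma\,u(\emptyset))=j\}\in\bp$. By Corollary \ref{ideal}, the set $S_0$ of words monochromatic for $g$ belongs to $\bp$. We work below $(\emptyset,S_0)$, so every nonempty stem lies in $S_0$.

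Let $(w,S)$ be such a condition, where $w$ has $n\geq1$ variables. Choose $u\in S^*$ such that $f(w(\vec a)\,u(\emptyset))=g(w(\vec a))$ for all $\vec a\in d^n$. Then $(wu,u^{-1}S)$ forces $f$ to be constant on $\{W(\vec a):\vec a\in d^n\}$.

By genericity, $f$ is constant on this set for infinitely many $n$. Some color is obtained infinitely often, and the corresponding integers $n$ form an $f\oplus W$-computable set $H$. Substitute $0$ for each $x_n$ with $n\notin H$ and rename the remaining variables. The result is a solution.
\end{proof}

\subsection{Preserving safety}

\begin{proposition}\label{preserve}
If $X$ is safe and $W$ is sufficiently generic, then $X\oplus W$ is safe.
\end{proposition}

\begin{proof}
Fix a profile $\vec m$ and a procedure that enumerates from $X\oplus W$ a set $R^W$ of requests of rank $r$ and index set $I$. Write $R^w$ for the part enumerated in $|w|$ steps using only the initial segment $w$ of $W$.

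There are countably many such pairs, so it suffices to prove the following. If $(w,S)$ forces that $R^W$ is rich, then it has an extension whose stem $w^*$ is such that some block of $G$ $\vec m$-defeats a member of $R^{w^*}$.

Let $F$ and $\vec m'$ be given by Lemma \ref{cover} for $S$. We define a set $\hat R$ of requests of rank $r+1$ and index set $F\times I$. Suppose we find
\begin{itemize}
\item a realization $T$ of an $\vec n$-scheme, of depth $D_0$, and
\item for each $\tau\in F$ and $z\in Z_{D_0}$, a request $K_{\tau,z}\in R^{w\tau T(z)}$, all of the same shape $(\vec n,\ell,s,t)$.
\end{itemize}
Let $D_{\tau,z}$ be the depth of $K_{\tau,z}$, and let $D$ be the maximum of $D_0$ and all the $D_{\tau,z}$. We put into $\hat R$ the request of depth $D$ and the same shape given by
\[
\hat K\big((\tau,\iota),z^0,z^1,\dots,z^r\big)=K_{\tau,z}\big(\iota,\,z^1\uhr D_{\tau,z},\dots,z^r\uhr D_{\tau,z}\big),
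\quad\text{where }z=z^0\uhr D_0.
\]
Only finitely many terms of $\vec n$ are involved, so $\hat R$ is $X$-c.e.

\emph{The set $\hat R$ is rich.} Fix $\vec n$, $\ell$ and $s$. For $\tau\in F$, the condition $(w\tau,\tau^{-1}S)$ forces that $R^W$ is rich. So, densely below it, conditions force the following for some particular $t_0$:
\begin{equation}\label{bound}
\text{for all $t\geq t_0$, $R^W$ contains a request of shape $(\vec n,\ell,s,t)$.}
\end{equation}
Apply Lemma \ref{prikry} to each $\tau\in F$ and intersect the resulting sets. We get $\mathcal U\in\bp$ such that, for all $\tau\in F$ and $u\in\mathcal U$, some condition with stem $w\tau u$ forces \eqref{bound} for some $t_0=t_0(\tau,u)$. Since $\mathcal U$ is large, it contains the range $\mathcal F$ of a realization of the $\vec n$-scheme.

Let $t$ be at least as large as the finitely many numbers $t_0(\tau,u)$ with $\tau\in F$ and $u\in\mathcal F$. Below each of the corresponding conditions, those whose stem enumerates a request of shape $(\vec n,\ell,s,t)$ are dense. Lemma \ref{prikry} now gives $\mathcal V\in\bp$ such that $R^{w\tau uv}$ contains a request of this shape for all $\tau\in F$, $u\in\mathcal F$ and $v\in\mathcal V$. By Proposition \ref{basic}(2), $\mathcal F\mathcal V$ is $\vec n$-large. Hence $\hat R$ contains a request of shape $(\vec n,\ell,s,t)$, as required.

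\emph{The extension.} Since $X$ is safe, some block of $G$ $\max(\vec m,\vec m')$-defeats some $\hat K\in\hat R$. Let $\mathbf V^0,\dots,\mathbf V^r$ be the thinnings, and let $T$ and $K_{\tau,z}$ be the data defining $\hat K$.

By Proposition \ref{basic}(1), the words $T(z)$, where $z$ survives the first $D_0$ levels of $\mathbf V^0$, form an $\vec m'$-large set. By Lemma \ref{cover} there are such a $z$, a $\tau\in F$ and a $u'\in\cS$ with $u:=\tau T(z)u'\in S^*$.

A node that survives the first levels of a thinning has a descendant that survives all its levels. Therefore the block defeats $K_{\tau,z}$, with the thinnings $\mathbf V^1,\dots,\mathbf V^r$ cut at depth $D_{\tau,z}$. Since $K_{\tau,z}\in R^{wu}$, the condition $(wu,u^{-1}S)$ is the desired extension.
\end{proof}

\begin{proposition}\label{coh}
If $X$ is safe, then every $X$-computable sequence of sets has a cohesive set $C$ such that $X\oplus C$ is safe.
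\end{proposition}

\begin{proof}
Use Mathias conditions $(E,Y)$, with $E$ finite and $Y\leq_TX$ infinite. A sufficiently generic set $C$ is cohesive for the sequence.

Suppose that $(E,Y)$ forces an $X\oplus C$-c.e.\ set $R^C$ to be rich. Let $\hat R$ consist of the requests enumerated from finite strings compatible with $(E,Y)$. This set is $X$-c.e. It is rich because it contains $R^C$ for any generic $C$ satisfying the condition. So for each profile $\vec m$, a block of $G$ $\vec m$-defeats some $K\in\hat R$. The string that enumerates $K$ gives an extension forcing $K\in R^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{empty} and \ref{solution} and Propositions \ref{preserve} and \ref{coh}, there are safe sets $\emptyset=X_0\leq_TX_1\leq_T\cdots$ such that every instance of $\OVW(d)$ or $\COH$ computable from some $X_n$ has a solution computable from a later one. Let $\mathcal M$ consist of the sets computable from some $X_n$. It is an $\omega$-model of $\RCA+\COH+\OVW(d)$, and Lemma \ref{nosol} gives the required property of $c$.
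\end{proof}

\section{On the combinatorial theorem}\label{combsec}

We prove Theorem \ref{comb} by removing the cubes of the $r$ schemes one at a time, starting from the deepest level. At each step we shrink one cube, and identify all the subspaces that arise from different choices in it with a single representative. This may require fixing $2d$ of the variables. We will see that along any branch this cost is paid at most once in each scheme, whatever the depth.

\subsection{Functions on one cube}\label{canon}

A \emph{point function} (\emph{line function}) on a cube is a function with arbitrary values defined on its points (lines). For a line $L$ and $a<d$, let $L[a]$ be the point obtained by substituting $a$ for $\star$. A line function $f$ is \emph{degenerate} if, for some $a<d$, the value $f(L)$ depends only on $L[a]$.

A finite family of point and line functions on $d^N$ is \emph{$m$-homogeneous} if the following holds for all $j\leq m$. Whenever $f,g$ are in the family (possibly equal) and $u,u'$ are points or lines of $d^j$ of the appropriate kinds, the truth value of $f(V[u])=g(V[u'])$ is the same for all $j$-variable words $V$ of length $N$.

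By Theorem \ref{GR}, a family can be made $m$-homogeneous by shrinking to any prescribed dimension. The initial dimension needed depends only on $d$, $m$, the prescribed dimension and the number of functions.

\begin{lemma}\label{degenerate}
Let $f$ be a line function in a $2$-homogeneous family on $d^N$, where $N\geq2$, and let $a<d$. Then $f(L)$ depends only on $L[a]$ if and only if there are $2$-variable words $U,U'$ such that
\[
f(U[\star\star])=f(U[\star a])\quad\text{and}\quad f(U'[\star\star])=f(U'[a\star]).
\]
In particular, if $f$ is nondegenerate, it remains so on every subcube of dimension at least $2$.
\end{lemma}

\begin{proof}
The equalities are clearly necessary. If they hold, then by homogeneity they hold for all $U$ and $U'$.

Given a line $L$, let $L^+$ be obtained by replacing every $a$ in $L$ with $\star$. Suppose $L\neq L^+$. Let $U$ be obtained from $L$ by putting one variable at the positions of $\star$ and another at the positions of $a$. Then $L^+=U[\star\star]$, and $L$ is $U[\star a]$ or $U[a\star]$. So $f(L)=f(L^+)$ in all cases, and $L^+$ depends only on $L[a]$.

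If $f$ is nondegenerate, then for each $a$ one of the two equalities fails for all $2$-variable words. This remains true in a subcube.
\end{proof}

\begin{lemma}\label{disjoint}
Let $m\geq2$, and consider an $m$-homogeneous family of point functions and nondegenerate line functions on $d^{2m}$. Let $V$ be an $m$-variable word of length $2m$. If two members $f,g$ of the family take a common value on $V$, then they are of the same kind and $f=g$.
\end{lemma}

\begin{proof}
Suppose $f(V[u])=g(V[u'])$. By homogeneity,
\begin{equation}\label{all}
f(V'[u])=g(V'[u'])\quad\text{for every $m$-variable word $V'$ of length $2m$.}
\end{equation}
Let $\nu$ be the first position at which $u$ or $u'$ has $\star$, with $\nu=m$ if there is none. Write $u=\alpha\beta$ and $u'=\alpha'\beta'$, where $|\alpha|=|\alpha'|=\nu$. Let $\xi=x_0\cdots x_{\nu-1}$ and $\eta=x_\nu\cdots x_{m-1}$.

Suppose first that exactly one of $\beta,\beta'$ begins with $\star$. By symmetry, say that $\beta=\star\gamma$ and that $\beta'$ begins with the letter $a$. Let $\zeta$ be $x_{\nu+1}\cdots x_{m-1}$ followed by $m-1$ zeros, and let $\delta$ be $\gamma$ followed by $m-1$ zeros. The three words
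\[
\xi\,x_\nu x_\nu\,\zeta,\qquad\xi\,x_\nu\,a\,\zeta,\qquad\xi\,a\,x_\nu\,\zeta
\]
give the same result when applied to $u'$. So \eqref{all} yields
\[
f(\alpha\,{\star}{\star}\,\delta)=f(\alpha\,{\star}a\,\delta)=f(\alpha\,a{\star}\,\delta).
\]
Let $\delta_i$ be $\delta$ with $x_i$ in place of $\star$. Lemma \ref{degenerate}, with $U=\alpha x_0x_1\delta_0$ and $U'=\alpha x_0x_1\delta_1$, shows that $f$ is degenerate. This is a contradiction.

Hence $\beta$ and $\beta'$ are both empty or both begin with $\star$. In particular, $f$ and $g$ are of the same kind. Let $\bar\beta,\bar\beta'$ be $\beta,\beta'$ with $x_\nu$ in place of $\star$. The words
\[
\xi\,\alpha\,\eta\,\bar\beta,\qquad\xi\,\xi\,\eta\,\eta,\qquad\alpha'\,\xi\,\bar\beta'\,\eta
\]
are $m$-variable words of length $2m$. For the third one, note that the only variable in $\bar\beta'$ is the first variable of $\eta$. Applying \eqref{all} to them in turn gives
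\[
g(\alpha'\alpha\beta'\beta)=f(\alpha\alpha\beta\beta)=g(\alpha'\alpha'\beta'\beta')=f(\alpha'\alpha\beta'\beta).
\]
So $f$ and $g$ agree at one argument. By homogeneity with $j=0$ or $j=1$, they agree at all arguments.
\end{proof}

\subsection{Removing one cube}

Fix $r$ and $I$, and put $\ell=2dr+|I|$. Fix also a length $M$; none of the bounds below depends on it.

\begin{definition}
A \emph{flat} is a pair $K=(\theta,\kappa)$ with the following parts.
\begin{itemize}
\item The \emph{label} $\theta$ is a function whose domain is a subset of $\{1,\dots,r\}$.
\item The word $\kappa$ is an $(\ell-2d\,|\mathrm{dom}\,\theta|)$-variable word over $d+1$ of length $M$.
\end{itemize}
The \emph{points} of $K$ are the pairs $K[b]=(\theta,\kappa[b])$, where $b$ assigns letters of $d+1$ to the variables. A map $\rho$ \emph{sends $K$ over $K'$} if every point of $K'$ is the $\rho$-image of a point of $K$.
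\end{definition}

Being defined at $i$ records that variables have already been fixed for the $i$th scheme. Note that a flat is determined by the function $b\mapsto K[b]$.

\begin{lemma}\label{remove}
For all $m\geq2$ and $J$ one can compute an $N$ with the following property. Let $1\leq i\leq r$ and let $y$ be any object. Let $(K_\alpha)$ be a family of at most $J$ point or line functions on $d^N$ whose values are flats. Assume that if $K_\alpha$ is a line function and the labels of $K_\alpha(L)$ and $K_\alpha(L')$ are defined and equal at $i$, then $L=L'$.

Then there are an $m$-variable word $V$ of length $N$, flats $K'_\alpha$ and a map $\rho$ such that for every $\alpha$:
\begin{enumerate}
\item[(a)] $\rho$ sends $K_\alpha(u)$ over $K'_\alpha$, for every point or line $u$ of $V$ in the domain of $K_\alpha$;
\item[(b)] the label of $K'_\alpha$ is the label of some value of $K_\alpha$, except that, when $K_\alpha$ is a line function, the label of $K'_\alpha$ at $i$ is undefined or equal to $y$.
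\end{enumerate}
\end{lemma}

\begin{proof}
We shrink the cube three times. The dimension needed for this depends only on $d,r,\ell,m$ and $J$.

First shrink so that, for each $\alpha$, the labels of all values of $K_\alpha$ have the same domain. These values then have the same number of variables. The \emph{legs} of $K_\alpha$ are the functions $u\mapsto K_\alpha(u)[b]$. There are at most $J(d+1)^\ell$ legs in all.

Shrink a second time so that the legs form a $2$-homogeneous family, and fix a $2$-variable word $U$ in the resulting cube. We now select some legs. If $K_\alpha$ is a point function, we select all its legs. If it is a line function, there are three cases.

\emph{Case 1: the labels of $K_\alpha$ are defined at $i$.} By assumption every leg is injective, hence nondegenerate. We select all the legs.

\emph{Case 2: the labels are undefined at $i$, and for some $a<d$,}
\[
K_\alpha(U[\star\star])=K_\alpha(U[\star a])=K_\alpha(U[a\star]).
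\]
By Lemma \ref{degenerate}, every leg depends only on $L[a]$. So $K_\alpha(L)=\tilde K_\alpha(L[a])$ for some point function $\tilde K_\alpha$, all of whose values we may take to be values of $K_\alpha$. We select the legs of $\tilde K_\alpha$ instead of those of $K_\alpha$.

\emph{Case 3: otherwise.} For each $a<d$ choose $L_a\in\{U[\star a],U[a\star]\}$ with $K_\alpha(L_a)\neq K_\alpha(U[\star\star])$. If these two flats have different labels, then every leg distinguishes $L_a$ from $U[\star\star]$. If not, then at some position their words have distinct symbols $s_a\neq s'_a$, each of which is a letter or a variable.

We thus get at most $d$ pairs $(s_a,s'_a)$, involving at most $2d$ variables. Assign letters to these variables one at a time, so that the two symbols of each pair receive different values. This is possible because \emph{each variable has to avoid at most $d$ values, and there are $d+1$ letters}.

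The labels are undefined at $i$, so there are more than $2d$ variables. Extend the assignment arbitrarily to exactly $2d$ of them, and select the legs given by those $b$ that agree with it. Each selected leg distinguishes $L_a$ from $U[\star\star]$ for every $a<d$, so it is nondegenerate.

Finally, shrink to dimension $2m$ so that the selected functions form an $m$-homogeneous family. By Lemma \ref{degenerate}, the selected line functions remain nondegenerate. Take an $m$-variable word $V$ in this cube, a point $u_0$ of $V$ and a line $u_1$ of $V$. Define $\rho$ as follows.
\begin{itemize}
\item If $f$ is a selected point function, $\rho$ sends all values of $f$ on $V$ to $f(u_0)$.
\item If $f$ is a selected line function, $\rho$ sends all values of $f$ on $V$ to $f(u_1)$, with its label at $i$ set to $y$.
\item Elsewhere $\rho$ is the identity.
\end{itemize}
By Lemma \ref{disjoint}, $\rho$ is well defined.

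If $K_\alpha$ is a point function, let $K'_\alpha=K_\alpha(u_0)$. In Case 2, let $K'_\alpha=\tilde K_\alpha(u_0)$. In Case 1, let $K'_\alpha$ be $K_\alpha(u_1)$ with its label at $i$ changed to $y$. In Case 3, obtain $K'_\alpha$ from $K_\alpha(u_1)$ by substituting the $2d$ assigned letters, renaming the remaining variables, and giving the label the value $y$ at $i$. This is a flat, since it has $2d$ fewer variables and one more element in the domain of its label.

In every case the points of $K'_\alpha$ are the $\rho$-images of the values of the legs selected for $\alpha$. In Case 2 we use here that $L[a]$ is a point of $V$ whenever $L$ is a line of $V$. This proves (a), and (b) holds by construction.
\end{proof}

\subsection{Proof of Theorem \ref{comb}}

We keep $\ell=2dr+|I|$. Since thinnings can be shrunk, we may assume that $m_j\geq2$ for all $j$.

We define $\vec n$ by recursion. Suppose that $n_0,\dots,n_{j-1}$, and hence $Z_j$, are known. List the pairs in $\{1,\dots,r\}\times Z_j$ as $(i_1,y_1),\dots,(i_P,y_P)$. These pairs index the cubes at level $j$ of the $r$ schemes. For $\nu=1,\dots,P$ in turn, let $N_\nu$ be given by Lemma \ref{remove} for $m=m_j$ and
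\[
J=|I|\,|Z_j|^r\prod_{\mu<\nu}(d+1)^{N_\mu}.
\]
Put $n_j=\max(m_j,N_1,\dots,N_P)$. This defines a profile that does not depend on $D$ or $M$.

Now let $K$ be given. For $j=D,\dots,0$ we define a map $K_j$ from $I\times Z_j^r$ to flats such that
\begin{equation}\label{inv}
\text{the label of $K_j(\iota,y^1,\dots,y^r)$ at $i$ is undefined or equal to $y^i$.}
\end{equation}
We let $K_D$ be $K$, with empty labels.

Suppose that $K_{j+1}$ is defined. A tuple $(z^1,\dots,z^r)\in Z_{j+1}^r$ is specified by the tuple $\mathbf y=(y^1,\dots,y^r)$ of its parents, together with the entries $u_\nu=z^{i_\nu}(y_\nu)$ for $1\leq\nu\leq P$. Let $\nu(i)$ be the index of the pair $(i,y^i)$. The entry $u_\nu$ is a line exactly when $\nu=\nu(i_\nu)$.

Restrict each $u_\nu$ to a fixed subcube of dimension $N_\nu$, and write $K_{j+1}$ as $K^{(P)}(\iota,\mathbf y,u_1,\dots,u_P)$. For $\nu=P,\dots,1$ we apply Lemma \ref{remove}, with $i=i_\nu$ and $y=y_\nu$, to the functions
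\[
u_\nu\mapsto K^{(\nu)}(\alpha,u_\nu),\qquad\text{indexed by }\alpha=(\iota,\mathbf y,u_1,\dots,u_{\nu-1}).
\]
The lemma gives an $m_j$-variable word, which we assign to the node $y_\nu$ in the thinning $\mathbf V^{i_\nu}$. It also gives a map, and flats that we call $K^{(\nu-1)}(\alpha)$.

To justify these applications we maintain the following property. If the label of $K^{(\nu)}(\iota,\mathbf y,u_1,\dots,u_\nu)$ is defined at $i$, then its value there is
\begin{itemize}
\item a node $z\in Z_{j+1}$ with $z(y^i)=u_{\nu(i)}$, when $\nu\geq\nu(i)$;
\item the node $y^i$, when $\nu<\nu(i)$.
\end{itemize}
For $\nu=P$ this follows from \eqref{inv} for $K_{j+1}$.

Assume the property at step $\nu$. The line functions at this step are those with $\nu=\nu(i_\nu)$. For them, a label defined at $i_\nu$ determines the line $u_\nu$. So the hypothesis of Lemma \ref{remove} holds.

The property passes to $\nu-1$ by clause (b) of the lemma. Indeed, if $\nu\neq\nu(i)$, then the label of $K^{(\nu-1)}(\alpha)$ at $i$ is that of $K^{(\nu)}(\alpha,u)$ for some $u$. If $\nu=\nu(i)$, it is undefined or equal to $y_\nu=y^i$.

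We put $K_j=K^{(0)}$, which satisfies \eqref{inv}. This completes the recursion, and with it the definition of the thinnings $\mathbf V^1,\dots,\mathbf V^r$.

Let $\rho$ be the composition of all the maps obtained, applied in the order in which they were obtained. Since $Z_0$ is a singleton, we may write $K_0(\iota)$ for the final flats. By clause (a), $\rho$ sends $K_D(\iota,z^1,\dots,z^r)$ over $K_0(\iota)$ whenever each $z^i$ survives $\mathbf V^i$.

Each $K_0(\iota)$ has at least $\ell-2dr=|I|$ variables, and hence at least $2^{|I|}\geq2|I|$ points. So we can choose $2|I|$ distinct points, two from each $K_0(\iota)$. Let $h'$ be a $2$-coloring that gives different colors to the two points chosen from each flat. Define
\[
h(\sigma)=h'(\rho(\emptyset,\sigma))\qquad\text{for }\sigma\in(d+1)^M.
\]
Then $h$ takes both values on the points of $K(\iota,z^1,\dots,z^r)$ whenever each $z^i$ survives $\mathbf V^i$. This proves Theorem \ref{comb}, and completes the proof of Theorem \ref{main}. \qed

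\subsection{Questions and further discussion}

Liu's question was also asked for $\VW$ and $\VWI$, and we do not settle those cases. Theorem \ref{main} shows that neither $\VW(d,2)$ nor $\VWI(d,2)$ implies $\OVW(d+1,2)$. However, Lemma \ref{nosol} needs to know when a variable has occurred for the last time, and an unordered solution does not provide this information.

\begin{question}
Let $d\geq2$. Does $\OVW(d)$ imply $\VW(d+1,2)$, or $\VWI(d+1,2)$, over $\RCA$?
\end{question}

The model of Theorem \ref{main} satisfies $\COH$, but we do not know whether it can also be made to satisfy weak K\"onig's lemma. A compactness argument produces an arbitrary finite family of requests, which need not be organized as a scheme.

\begin{question}
Let $d\geq2$. Does $\OVW(d)$ imply $\OVW(d+1,2)$ over $\mathsf{WKL}_0$?
\end{question}

\end{document}
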